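# Higgs decays in BSM models at two loops in the decoupling renormalization scheme: QCD corrections to $h\to\mu^+\mu^-$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the decoupling renormalization scheme for SM-like Higgs boson decays to mixed BSM–QCD corrections at two loops. In the $S_1$-leptoquark model we calculate analytically the $O(\alpha_s)$ correction to the chirally enhanced $h\to\mu^+\mu^-$ amplitude and show that it decouples. The result is exact in the top and leptoquark masses at vanishing Higgs momentum, and contains the complete Higgs-mass dependence at order $1/m_\phi^2$. The zero-momentum part applies to general coloured scalar–fermion loops. We also resum the remaining QCD logarithms to next-to-leading accuracy. For a 2 TeV leptoquark, with parameters given at that scale, the two-loop term is about 30% of the one-loop effect.

## 1. Introduction

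The High-Luminosity LHC is expected to measure the muon coupling of the Higgs boson to a few percent [1]. This coupling is a sensitive probe of physics beyond the Standard Model (BSM), because new loops can take their chirality flip from the top quark. Such loops carry colour and receive QCD corrections. These corrections cannot be imported from the Standard Model (SM), whose Born amplitude involves no coloured particle.

The decoupling scheme, used in `FlexibleDecay` [2], is designed for calculations done directly in a BSM theory. Lang and Kotlarski [3] formulated its counterterms and showed that the one-loop $h\to\mu^+\mu^-$ amplitude of the $S_1$-leptoquark model tends to the SM one for a heavy leptoquark, in line with the decoupling theorem [4].

The size of the one-loop effect is known from Ref. [5]. In the effective field theory (EFT), the leading logarithms [6] and the one-loop matching [7] are available. Two-loop renormalization group equations are known for leptoquark models [8] and, since 2026, for the SM EFT [9]. These results determine in principle the logarithms of the two-loop amplitude at order $1/m_\phi^2$. They do not determine its constant terms or its exact mass dependence. To our knowledge, the two-loop amplitude has not been calculated.

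Here we calculate it at $O(\alpha_s)$. The main results are Eqs. (13) and (24). We use the Higgs low-energy theorem [10], which Noth and Spira applied at two loops to the bottom coupling in the MSSM [11]. The self-energy needed for this step is a special case of those treated by Martin [12], and we derive a short closed form for it. The Higgs-mass dependence enters at the same order in $1/m_\phi^2$ and requires a separate two-loop vertex calculation.

## 2. Decoupling renormalization scheme for mixed BSM–QCD corrections

For a parameter $P$ common to both theories, the scheme imposes $P^{\rm dec}_{\rm BSM}=P^{\overline{\rm MS}}_{\rm SM}$. Equality of the on-shell parameters then gives [3]

$$
\delta P^{\rm dec}_{\rm BSM}=\delta P^{\overline{\rm MS}}_{\rm SM}+\delta P^{\rm OS}_{\rm BSM}-\delta P^{\rm OS}_{\rm SM}. \tag{1}
$$

No loop expansion enters this identity. It holds at two loops provided both on-shell constants are taken at the same physical inputs and are then re-expanded in the renormalized parameters. Parameters without an SM counterpart are renormalized in the $\overline{\rm MS}$ scheme.

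We write the amplitude as $-i(m_\mu/v)(\kappa_LP_L+\kappa_RP_R)$, with $v\simeq246$ GeV. We consider its chirally enhanced BSM part, meaning the part that survives for $m_\mu\to0$. Let $\Sigma$ and $\Lambda(s)$, with $s=m_h^2$, be the coefficients of $P_L$ in the BSM corrections to the muon mass and to the Higgs vertex in this limit.

Equation (1) adds $-\Sigma$ to the muon mass counterterm. The renormalization of $v$ and of the external fields multiplies $m_\mu$ and is not enhanced. A Higgs field of zero momentum is a shift of $v$, so $\Lambda(0)=\partial_v\Sigma$. The deviation from the SM is therefore

$$
m_\mu\,\delta\kappa_L=v\Lambda(s)-\Sigma=(v\partial_v-1)\Sigma+v\,[\Lambda(s)-\Lambda(0)]. \tag{2}
$$

At $O(\alpha_s)$ the parameters inside the one-loop terms must also be renormalized. For the top mass, the gluon diagram cancels in the on-shell difference in Eq. (1), which leaves the SM $\overline{\rm MS}$ counterterm. There is no real correction, since colour conservation forbids $h\to\mu^+\mu^-g$.

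## 3. Application: $S_1$ leptoquark

The leptoquark $\phi$ transforms as $(3,1,-\frac13)$. The relevant terms of the Lagrangian are

$$
\mathcal L\supset-(M^2+g_{H\phi}H^\dagger H)\,\phi^\dagger\phi+\Big[\overline{t^C}\,(Y^{LL}_{32}P_L+Y^{RR}_{32}P_R)\,\mu\,\phi^\dagger+{\rm h.c.}\Big].
$$

We calculate the top–leptoquark loop and all of its corrections by one gluon. With $Q$ the renormalization scale and $C_F=4/3$, we define

$$
\lambda=(Y^{RR}_{32})^*Y^{LL}_{32},\qquad x=m_t^2,\qquad y=m_\phi^2=M^2+\tfrac12g_{H\phi}v^2,
$$

$$
a=\frac{\alpha_sC_F}{4\pi},\qquad L=\ln\frac yx,\qquad \ell=\ln\frac y{Q^2}.
$$

In $d=4-2\epsilon$ dimensions, each of $\lambda$, $m_t$, $M^2$ and $g_{H\phi}$ has the one-loop QCD renormalization factor (see e.g. Ref. [8])

$$
Z=1-3a/\epsilon. \tag{3}
$$

We parametrize the result as

$$
\delta\kappa_L=\frac{3\lambda\,m_t}{16\pi^2\,m_\mu\,m_\phi^2}\,K,\qquad K=K_0+aK_1. \tag{4}
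$$

For $\delta\kappa_R$ one replaces $\lambda$ by $\lambda^*$.

We use Euclidean momenta, Feynman gauge and the measure $\int_k=e^{\gamma_E\epsilon}\int d^dk/\pi^{d/2}$, and set $Q=1$ in intermediate steps. The only fermion line is open, so $\gamma_5$ can be taken to anticommute. We abbreviate

$$
D_k=k^2+x,\quad E_k=k^2+y,\quad R=(k-l)^2,\quad S_k=\frac{m_t-i\not k}{D_k},
$$

as well as $w=1-\epsilon$, $\eta=y-x$ and $\Gamma_\epsilon=e^{\gamma_E\epsilon}\Gamma(\epsilon)$. The basic integrals are

$$
J_x=\int_k\frac1{D_k}=-\frac{\Gamma_\epsilon x^{1-\epsilon}}w,\qquad B=\int_k\frac1{D_kE_k}=\frac{J_x-J_y}\eta,
$$

$$
I_{xy}=\int_{k,l}\frac1{D_kE_lR},\qquad I_{xx}=-\frac{\Gamma_\epsilon^2\,x^{1-2\epsilon}}{w(1-2\epsilon)},\qquad I_{0y}=\frac{\Gamma(1+2\epsilon)\Gamma(1-\epsilon)}{2\,\Gamma(1+\epsilon)}\,I_{yy}. \tag{5}
$$

### 3.1 The counterterm and the amplitude at zero momentum

In terms of bare parameters, $\Sigma=-3\lambda G/(16\pi^2)$, where $G$ is the part proportional to the unit Dirac matrix of

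$$
\int_k\frac{S_k}{E_k}+a\int_{k,l}\frac1R\left[\frac{S_k\,i\gamma_\nu S_l\,i\gamma_\nu S_k}{E_k}+\frac{(k+l)^2S_k}{E_k^2E_l}+\frac{S_k\,i(\not k+\not l)\,S_l}{E_kE_l}\right]. \tag{6}
$$

The three two-loop terms are the top self-energy, the leptoquark self-energy and the gluon exchange between the two lines. The seagull diagram is scaleless. Write $G=m_t[B+a(T_t+T_\phi+T_e)]$. The Dirac algebra gives, up to scaleless terms,

$$
T_t=\int_{k,l}\frac{2D_k-4x+2wR}{D_k^2E_kD_lR},\quad
T_\phi=\int_{k,l}\frac{2E_k-4y-R}{D_kE_k^2E_lR},\quad
T_e=\int_{k,l}\frac{2k^2+2l^2-R}{D_kE_kD_lE_lR}.
$$

We take partial fractions and use $\int_{k,l}1/(D_k^2D_lR)=-(d-3)I_{xx}/(2x)$, which follows by differentiating $I_{xx}$. Then

$$
\begin{aligned}
T_t&=\frac{2(d-2)I_{xx}-2I_{xy}}\eta+\frac{4x(I_{xx}-I_{xy})}{\eta^2}-2wJ_x\partial_xB,\\
T_\phi&=\frac{2I_{xy}-2(d-2)I_{yy}}\eta+\frac{4y(I_{yy}-I_{xy})}{\eta^2}+J_y\partial_yB,\\
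T_e&=\frac{4[(x+y)I_{xy}-xI_{xx}-yI_{yy}]}{\eta^2}-B^2.
\end{aligned} \tag{7}
$$

The two-mass integral $I_{xy}$ cancels in the sum:

$$
T=\frac{4w(I_{xx}-I_{yy})}\eta-B^2-2wJ_x\partial_xB+J_y\partial_yB. \tag{8}
$$

Let $\langle\cdot\rangle$ denote the uniform average over $t\in[x,y]$. Then $B=\Gamma_\epsilon\langle t^{-\epsilon}\rangle$, and the first term of Eq. (8) equals $4\Gamma_\epsilon^2\langle t^{-2\epsilon}\rangle$. Because $(x\partial_x+y\partial_y)B=-\epsilon B$, the factors (3) add $-(3/\epsilon)[(2-\epsilon)B+x\partial_xB]$ to $T$. Expanding in $\epsilon$, we obtain in terms of renormalized parameters

$$
-\Sigma=\frac{3\lambda m_t}{16\pi^2}\left[\frac1\epsilon+a\Big(-\frac3{\epsilon^2}+\frac4\epsilon\Big)+f_0+af_1\right]. \tag{9}
$$

Here $f_0=-\langle\ln t\rangle$ and, with $X=x\partial_xf_0$,

$$
f_1=4\langle\ln^2t\rangle-\langle\ln t\rangle^2-4\langle\ln t\rangle+1-\ell+X(1-3\ell+2L).
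$$

In terms of $r=x/y$ and $u=rL/(1-r)$, we have $X=(r-u)/(1-r)$ and

$$
f_0=1-\ell-u, \tag{10}
$$

$$
f_1=3\ell^2-11\ell+12+u(6\ell-4L-10)-u^2+X(1-3\ell+2L). \tag{11}
$$

Equation (9) is the chirally enhanced part of $\delta m^{\rm OS}_{\mu,\rm BSM}-\delta m^{\rm OS}_{\mu,\rm SM}$. This difference is described in Ref. [3] as UV-finite and free of large logarithms. In fact it contains both poles and logarithms, already at one loop, and it needs them to cancel those of the vertex.

The poles are linear in $v$, so $v\partial_v-1$ removes them. Equation (2) becomes

$$
K(s=0)=-y\,(2x\partial_x+g_{H\phi}v^2\partial_y)(f_0+af_1). \tag{12}
$$

For arbitrary masses, this gives $K_0(0)=-2yX+g_{H\phi}v^2(1+X)$ and

$$
\boxed{\begin{aligned}
K_1(0)&=-2y\,\Theta+g_{H\phi}v^2\,(11-6\ell+\Theta-6u+3X),\\
\Theta&=x\partial_xf_1=4u+X(8+4L-6\ell+2u)+(1-3\ell+2L)\,\frac{r+(1+r)X}{1-r}.
\end{aligned}} \tag{13}
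$$

The same functions serve other models with one Higgs doublet. Let the muon couple to Dirac fermions of masses $m_i$ and complex scalars of masses $M_j$, in a colour representation of dimension $N$ and Casimir $C$. Gluon vertices are diagonal in the mass basis, and Eq. (3) is common to all states. Hence, with $C_F\to C$ and $\lambda_{ij}$ the products of mass-basis couplings,

$$
m_\mu\delta\kappa_L\big|_{s=0}=-\frac N{16\pi^2}(v\partial_v-1)\sum_{i,j}\lambda_{ij}m_i\,(f_0+af_1)\big|_{x=m_i^2,\;y=M_j^2}. \tag{14}
$$

The derivative also acts on the mixing matrices. The poles again drop out: $\sum\lambda_{ij}m_i$ is linear in the fermion mass matrix, and $SU(2)_L$ invariance forbids a $v$-independent term in it.

### 3.2 Dependence on the Higgs mass

If the Higgs boson couples to the leptoquark, the dependence on $s$ starts at order $1/y^2$. At order $1/y$ we therefore need only its coupling to the top line, $v\Lambda\supset-3\lambda m_tV/(16\pi^2)$.

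The function $V$ follows from Eq. (6) by replacing each top propagator $S$ in turn by $-SS$. Top momenta to the left of this insertion are shifted by $p_1$, and those to the right by $p_2$. We write $k_i=k+p_i$ and $l_i=l+p_i$. On shell, $p_i^2=0$ and $p_1\cdot p_2=s/2$. A factor $\not p_1$ on the far left, or $\not p_2$ on the far right, gives zero.

We apply the large-mass expansion [13]. Each loop momentum is either hard, of order $m_\phi$, or soft. In each region the integrand is Taylor expanded in the small quantities and integrated over all momenta. At order $1/y$ there are three kinds of contribution.

* **All momenta hard.** The result is a polynomial of first degree in $s$.
* **All momenta soft.** The leptoquark line contracts to $1/y$. The remaining integral depends only on $q=p_1-p_2$, so its chirality-flipping part is proportional to the unit matrix. It equals the scalar-current correlator $\Pi(s)=-\int_k\frac14{\rm tr}\,S_{k+q}S_k+O(a)$.
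* **One hard loop.** The soft loop is the one-loop $\Pi/y$. It is multiplied by $J_y/y$ from the leptoquark self-energy, by $-J_y/y$ from each of the two exchange diagrams, and by $dJ_y/y$ from the diagram with the gluon across the Higgs vertex.

All other regions are scaleless or contain a soft top tadpole, which is of order $m_t^3$ and so of higher power. Thus

$$
V(s)-V(0)=\frac sy(h_0+ah_1)+\frac1y\Big[1+a(d-1)\frac{J_y}y\Big][\Pi(s)-\Pi(0)]+O(y^{-2}), \tag{15}
$$

up to logarithms in the remainder. No Fierz identity has been used.

**Hard region.** Set $m_t=0$ and $y=1$, and write $I_0=I_{0y}$, $I_1=I_{yy}$ and $J=J_y$. Only terms bilinear in $p_1$ and $p_2$ contribute. Angular averaging gives

$$
(k_1^2)^{-\alpha}(k_2^2)^{-\beta}\to\frac{4\alpha\beta}d\,p_1\!\cdot p_2\,(k^2)^{-\alpha-\beta-1}.
$$

The one-loop integrand is $k^2/(k_1^2k_2^2E_k)$, so $h_0=2J/d$.

At two loops, define $c$ by $\int_l1/(l^2R)=c\,(k^2)^{-\epsilon}$. The standard massless one-loop formulae give

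$$
\int_l\frac{\{1,\;l_\nu\}}{l^4R}=\frac{c\,\{3-d,\;\epsilon k_\nu\}}{(k^2)^{1+\epsilon}},\qquad
\int_k\frac c{(k^2)^{2+\epsilon}E_k}=I_0,\qquad
\int_{k,l}\frac1{k^4E_lR}=(d-3)I_0.
$$

We denote the coefficients of $p_1\cdot p_2$ by $H$. The top self-energy multiplies either propagator by $-wc\,(k_i^2)^{-\epsilon}$, and the leptoquark self-energy reduces by partial fractions:

$$
H_t=-\frac8d(1-\epsilon^2)I_0,\qquad
H_\phi=\frac4d\int_{k,l}\frac{2E_k-4-R}{k^4E_k^2E_lR}=\frac{2(6-d)}d(4I_0-4I_1-J^2). \tag{16}
$$

For the gluon across the Higgs vertex, let $\sigma(k,l)=\frac12[\not k,\not l]$ and use

$$
\gamma_\nu\not l_1\not l_2\gamma_\nu=d\,\big[\tfrac12(l_1^2+l_2^2)+p_1\!\cdot p_2\big]+(d-4)\,\sigma(l_1,l_2).
$$

The first term gives $[4(1+\epsilon)-d(d-3)]I_0$. In the second, the $l$ integral is $\sigma(k_1,k_2)$ times a function symmetric in $p_1$ and $p_2$. To first order this function is therefore

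$$
\epsilon c\,(k^2)^{-1-\epsilon}\big[1-(1+\epsilon)\,k\cdot(p_1+p_2)/k^2\big].
$$

The outer top propagators turn $\sigma(k_1,k_2)$ into $1-k^2\,k_1\cdot k_2/(k_1^2k_2^2)$, which vanishes at $p_i=0$. The bilinear part of the product integrates to $-6\epsilon I_0/d$. Together,

$$
H_h=\Big[(4-d)(d+3)+\frac3d(4-d)^2\Big]I_0. \tag{17}
$$

The two exchange diagrams are mirror images and contribute equally. The bilinear part of one of them is

$$
\frac{2\,l\cdot p_2}{k^2l^4E_kE_lR}\,\not k(\not k+\not l)\left[\frac{2k\cdot p_1}{k^2}+\frac{\not l\not p_1}{l^2}\right].
$$

With $\mathcal G=k^2l^2-(k\cdot l)^2$, the angular averages are

$$
k_\alpha l_\beta\to\frac{k\cdot l}d\,\delta_{\alpha\beta},\qquad (k\cdot p_1)(l\cdot p_2)\,\sigma(k,l)\to\frac{\mathcal G\,\sigma(p_1,p_2)}{d(d-1)}.
$$

On shell, $\sigma(p_1,p_2)\to-p_1\cdot p_2$ and $\not p_2\not p_1\to2p_1\cdot p_2$. Hence

$$
\begin{aligned}
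H_e&=\frac8d\int_{k,l}\frac{(k+l)^2-\frac d{d-1}\,\mathcal G/k^2}{k^2l^4E_kE_lR}\\
&=\frac8d\big[2(d-6)I_0+4I_1+J^2\big]+\frac4{d-1}\big[(d-2)I_0+J^2\big].
\end{aligned} \tag{18}
$$

Inserting Eq. (5) and restoring $y$, we find

$$
h_1=\tfrac12(H_t+H_\phi+H_h+H_e)=y^{-2\epsilon}\left[-\frac3{2\epsilon}-\frac{53}{12}+\frac{5\pi^2}{18}+O(\epsilon)\right]. \tag{19}
$$

**Soft region.** The correlator is known at two loops [14, 15], but we need its bare slope $\Pi'(0)=\Pi_0'+a\Pi_1'$ in $d$ dimensions. At one loop, $\Pi_0'=\Gamma_\epsilon x^{-\epsilon}(3-2\epsilon)/6$.

At two loops set $x=1$ and $j_n=\int_kD_k^{-n}$, so that $j_2=\Gamma_\epsilon$ and $j_{n+1}=(n-2+\epsilon)j_n/n$. The equal-mass vacuum integrals are

$$
U_{nn'}=\int_{k,l}\frac1{D_k^nD_l^{n'}R}=\frac{nn'\,j_{n+1}j_{n'+1}}{w\,(n+n'+1-d)},\qquad
\int_{k,l}\frac{k\cdot l}{D_k^nD_l^{n'}R}=\frac{U_{nn'}}{n+n'-d}.
$$

The self-energy diagrams give $\frac1{4d}\int_{k,l}{\rm tr}[S_ki\gamma_\nu S_li\gamma_\nu S_k\,\partial_k^2S_k]/R$. Using $\partial^2S=4/D^2-S(4w/D+8/D^2)$ and $S^2=(2S-1)/D$, this becomes

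$$
\frac1d\Big[64U_{51}-32(1+\epsilon)U_{41}+(32\epsilon-24)U_{31}-4w^2U_{21}+j_2(32j_5-16\epsilon j_4-4wj_3)\Big].
$$

In the vertex diagram we route the momenta as $k\pm q/2$ and $l\pm q/2$. Its slope is

$$
\int_{k,l}\frac1{D_k^2D_l^2R}\left[\frac2d\Big(\frac w{D_k}+\frac1{D_k^2}\Big)N_0-N_1\right],
$$

$$
N_0=d(2-D_k)(2-D_l)+8w\,k\cdot l,\qquad N_1=\frac d4(4-D_k-D_l)+\frac{(d-4)(d-1)}d\,k\cdot l.
$$

The sum of the two contributions is

$$
\Pi_1'=\Gamma_\epsilon^2\,x^{-2\epsilon}\,\frac{(3-2\epsilon)(3-\epsilon-14\epsilon^2+6\epsilon^3)}{3(2-\epsilon)(1+2\epsilon)}. \tag{20}
$$

**Sum of regions.** Including the factors (3), five terms make up the $O(a)$ coefficient of $\lambda m_ts/y$. The table omits the $\pi^2$ terms from expanding $\Gamma_\epsilon$, which cancel among the last four rows.

| Term | Mass factor | $1/\epsilon^2$ | $1/\epsilon$ | $\epsilon^0$ |
|---|---|---|---|---|
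| $h_1$ | $y^{-2\epsilon}$ | $0$ | $-3/2$ | $-53/12+5\pi^2/18$ |
| $\Pi_1'$ | $x^{-2\epsilon}$ | $3/2$ | $-15/4$ | $11/24$ |
| $(d-1)\Pi_0'J_y/y$ | $(xy)^{-\epsilon}$ | $-3/2$ | $1/2$ | $-1/6$ |
| $(3-3/\epsilon)h_0$ | $y^{-\epsilon}$ | $3/2$ | $3/4$ | $3/8$ |
| $(6-3/\epsilon)\Pi_0'$ | $x^{-\epsilon}$ | $-3/2$ | $4$ | $-2$ |

All poles cancel, including those multiplied by $\ln x$ and $\ln y$. The sum is

$$
\tfrac32L^2-3L-\tfrac{23}4+\tfrac{5\pi^2}{18}+\big(\tfrac{19}4-\tfrac32L\big)\ell. \tag{21}
$$

Higher powers of $s$ come only from the finite, twice-subtracted correlator

$$
Z^2[\Pi(s)-\Pi(0)-s\Pi'(0)]=\bar\Pi_0+a\bar\Pi_1.
$$

By Eqs. (3) and (15), its coefficient is $Z^{-1}[1+a(d-1)J_y/y]=1+a(3\ell-1)$. Reference [15] gives this correlator in terms of the pole mass $M_t$. Converting with $M_t^2=x[1+a(8+6L-6\ell)]$, and setting $z=s/(4x)$,

$$
\bar\Pi_0=\frac s4\sum_{n\ge1}C_n^{(0)}z^n,\qquad
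\bar\Pi_1=\frac s4\sum_{n\ge1}\Big[4C_n^{(1)}+(1-n)(8+6L-6\ell)C_n^{(0)}\Big]z^n. \tag{22}
$$

The series converge for $z<1$. The scalar moments are $C_n^{(0)}=\frac45,\frac8{35},\frac{32}{315},\dots$ and $C_n^{(1)}=0.45185,\ 0.77651,\ 0.52152,\dots$ [15].

### 3.3 The two-loop amplitude

We expand Eq. (13) for small $r$ and add the terms that depend on $s$. The result is

$$
K_0=2m_t^2(L-1)+g_{H\phi}v^2-m_h^2\Big(\frac L2-\frac{13}{12}\Big)-\bar\Pi_0, \tag{23}
$$

$$
\boxed{\begin{aligned}
K_1={}&2m_t^2\big[6L^2-3L-10+(12-9L)\ell\big]+g_{H\phi}v^2\,(11-6\ell)\\
&-m_h^2\Big[\frac32L^2-3L-\frac{23}4+\frac{5\pi^2}{18}+\Big(\frac{19}4-\frac32L\Big)\ell\Big]\\
&-\bar\Pi_1+(1-3\ell)\,\bar\Pi_0 .
\end{aligned}} \tag{24}
$$

The omitted terms are suppressed by a further power of $1/m_\phi^2$, up to logarithms. Those independent of $m_h$ are given exactly by Eq. (13).

By Eq. (4), at fixed couplings the two-loop correction falls as $\ln^2(m_\phi)/m_\phi^2$. This establishes the decoupling property at $O(\alpha_s)$, together with its rate and coefficient.

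Besides the cancellation of poles, the result passes the following checks.

1. Without $\bar\Pi_0$, Eq. (23) reproduces the $S_1$ term in Eqs. (4) and (6) of the first paper in Ref. [5].
2. Each parameter in Eq. (3) runs as $d\ln P/d\ln Q^2=-3a$. With this running, $\lambda m_tK/y$ is independent of $Q$ at $O(a)$, for both Eq. (13) and Eq. (24).
3. The poles in Eq. (9) imply a factor $1+8a$ in the $\lambda y_t$ term of the muon Yukawa $\beta$ function. This agrees with the general two-loop formula [16].
4. The terms with an explicit factor $d-4$ from the contraction $\gamma_\nu\sigma\gamma_\nu$ multiply an integral that converges before expansion, so they must cancel between regions. They contribute $-3/4$ to $h_1$ and $+3/4$ to $\Pi_1'$.
5. Equation (20) gives the renormalized slope $-\frac13-\frac{37}{24}a$ at $Q=m_t$. Subtract it from the massless correlator, whose $O(a)$ constant is $\frac{131}8-6\zeta_3$ [14], and convert to the pole mass, which adds $-\frac{44}3$. The resulting high-energy constant is $-3.9623$, as listed in Table 1 of Ref. [15].

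As an illustration, take $m_\phi=Q=2$ TeV, $m_t(Q)=145$ GeV, $\alpha_s(Q)=0.083$ and $m_h=125$ GeV. Equations (4), (23) and (24) give

$$
\delta\kappa_L\simeq\begin{cases}\lambda\,(1.00+0.39\,g_{H\phi})&\text{at one loop},\\ \lambda\,(1.32+0.43\,g_{H\phi})&\text{including }O(\alpha_s).\end{cases}
$$

The 32% increase of the first term is dominated by $L^2$, and the constants contribute about $-2\%$. The 10% increase of the second term comes entirely from the constant $11$, which the renormalization group does not determine.

### 3.4 Resummation of the QCD logarithms

The scheme removes the unsuppressed logarithms but leaves terms of the form $a^nL^{n+1}/m_\phi^2$. These can be summed because the structure of Eq. (15) persists at higher orders in $\alpha_s$.

At order $1/y$, the hard subgraph attached to the muons is either the whole diagram or a vertex with two muon and two top legs. Colour-singlet vertices with soft gluons have higher dimension. Closed leptoquark loops only produce threshold corrections to $\alpha_s$ and $m_t$, which at $Q=m_\phi$ lie beyond next-to-leading logarithmic (NLL) accuracy.

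The soft factor of the four-fermion vertex in Eq. (2) is $W=\Pi(s)-yG_{\rm soft}/m_t$, where $G_{\rm soft}$ is the all-soft part of $G$. The terms of order $1/y$ in $B+aT$ that involve only top-mass integrals give

$$
W(0)=-2\Gamma_\epsilon x^{1-\epsilon}-4a(3-2\epsilon)\Gamma_\epsilon^2x^{1-2\epsilon}.
$$

Together with Eq. (20), this shows that the poles of $Z^2W$ are

$$
\frac s2\Big[\frac1\epsilon+a\Big(-\frac3{\epsilon^2}+\frac5{2\epsilon}\Big)\Big]-2x\Big[\frac1\epsilon+a\Big(-\frac6{\epsilon^2}+\frac2\epsilon\Big)\Big].
$$

After minimal subtraction, therefore,

$$
\frac{d(m_t^2W)}{d\ln Q^2}=m_t^2\Big[\frac s2(1+5a)-2m_t^2(1+4a)\Big]. \tag{25}
$$

The factors $1+5a$ and $1+4a$ agree with the QCD terms of the SM Higgs anomalous dimension and quartic $\beta$ function [16].

At $Q=m_\phi$ we have $K=K_{\rm hard}-(1-a)W$, where $K_{\rm hard}=g_{H\phi}v^2-2x+\frac34s+O(a)$ contains no large logarithm. At the scale $m_*=m_t(m_*)$, the function $W=-s/3+\bar\Pi_0+O(a)$ contains none either. Integrating Eq. (25) between the two scales gives

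$$
\begin{aligned}
K_{\rm NLL}={}&g_{H\phi}v^2-2x+\frac34s+\frac{m_*^2}x\Big[\frac s3-\bar\Pi_0\big|_{m_t=m_*}\Big]\\
&+(1-a)\int_{m_*^2}^{y}\frac{dQ^2}{Q^2}\,\frac{m_t^2(Q)}x\Big[2m_t^2(Q)\big(1+4a(Q)\big)-\frac s2\big(1+5a(Q)\big)\Big].
\end{aligned} \tag{26}
$$

Parameters without an argument, including those in Eq. (4), are taken at $m_\phi$. With two-loop, six-flavour running of $m_t$ and $\alpha_s$, Eq. (26) contains all QCD terms $a^nL^{n+1}$ and $a^nL^n$. Its $O(a)$ expansion reproduces every logarithm of Eq. (24) at $\ell=0$. The two results are combined by adding the $L$-independent part of $aK_1$ to Eq. (26).

## 4. Summary

We have carried the decoupling renormalization scheme to two loops for the QCD corrections to the chirally enhanced $h\to\mu^+\mu^-$ amplitude. The muon mass counterterm contains double poles and double logarithms of the leptoquark mass. They cancel against the vertex and leave an amplitude that falls as $\ln^2(m_\phi)/m_\phi^2$.

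For the $S_1$ leptoquark, this amplitude is given by Eq. (13) for arbitrary masses at zero Higgs momentum, and by Eq. (24) with the full Higgs-mass dependence at order $1/m_\phi^2$. Equation (26) resums its QCD logarithms. Equation (14) extends the zero-momentum result to general coloured scalar–fermion loops, and involves only logarithms, which makes it easy to include in automated codes.

Two-loop corrections from additional Yukawa, scalar or electroweak interactions are not included, nor are terms without chiral enhancement. The top-Yukawa corrections are the natural next step, since $y_t^2$ is not much smaller than $g_s^2C_F$.
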